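\documentclass[preprint,amsmath,amssymb,prb]{revtex4}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rr}{\mathbf r}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\KK}{\mathbf K}
\begin{document}

\title{Water-like and arbitrary hierarchies of anomalies in spherical shouldered potentials: a rigorous construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a three-dimensional fluid with an isotropic, finite-range shouldered potential can have density, diffusion and structural anomalies, nested as in water, within one homogeneous equilibrium phase. An explicit potential with two wells gives this hierarchy for density, diffusion and translational order. With more wells the orientational order is anomalous too, and the three anomalous regions can be prescribed independently, to any accuracy, up to a rescaling of the axes. In particular, all six orderings occur as nested domes. The potentials may be smooth or piecewise constant, and no threshold on the density derivative of the excess entropy characterizes the diffusion anomaly. The fluids are dilute and strongly associated. Their dynamics is Brownian, with hydrodynamic interactions.
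\end{abstract}

\maketitle

\section{Introduction}

Cold water expands on cooling, and its molecules diffuse faster under compression.\cite{An76} In simulations, compression also lowers its translational and orientational order. Errington and Debenedetti found that these anomalies are nested, with structure outermost, diffusion next and density innermost.\cite{Er01} In silica the outer two are exchanged.\cite{Sh02}

Simulations give the hierarchy of water for isotropic potentials as well.\cite{Ya06} De Oliveira, Franzese, Netz and Barbosa found it for a continuous shouldered well (CSW), and used the excess entropy to discuss why it had not been seen in the discontinuous version (DSW).\cite{Ol08} Vilaseca and Franzese then showed that the density and diffusion regions shrink as the shoulder steepens.\cite{Vi10} A square shoulder retains a very small density anomaly and no accessible diffusion anomaly.\cite{Ol09} Other potentials exchange the density and diffusion regions,\cite{Ne06,Fo11} follow the order of silica,\cite{Fo13} or partly decouple the anomalies.\cite{Ma26}

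All these results are numerical, and the exact solutions known to us are one-dimensional.\cite{oneD} We know of no proof that an isotropic pair potential in three dimensions has any such hierarchy, and no determination of which hierarchies are possible.

In this paper we prove that the hierarchy of water occurs (Theorem 1), and that so does every other arrangement of the three regions (Theorem 2). Both results hold for continuous and discontinuous shoulders alike. We work where the fluid is close to an ideal mixture of clusters, a regime established rigorously for other interactions in Refs.~\onlinecite{CLY,Ja12}. The clusters are selected by narrow wells, a device discussed for ground states by Cohn and Kumar.\cite{CK} The mechanism is the familiar two-state one: compression turns open, low-entropy structures into compact ones.

Section \ref{sec:model} defines the model and Sec.~\ref{sec:calc} identifies its clusters. Section \ref{sec:res} derives the anomalies and their order. Section \ref{sec:conc} summarizes the results and their limits.

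\section{The model}\label{sec:model}

We set $k_B=1$ and take the hard-core diameter as the unit of length. The potential depends on a large parameter $L$ and satisfies
\begin{equation}
U(r)\ \begin{cases}
=\infty, & r\le1,\\
\ge HL, & 1<r\le R_R,\ \text{outside the wells},\\
\ge-1, & R_R<r<r_c,\\
=0, & r\ge r_c .
\end{cases}
\label{eq:pot}
\end{equation}
There are finitely many disjoint wells, all in $(1,R_R/2)$. A well of width $w$ and depth $LE$ has a flat bottom of length $w$, where $U=-LE$. It also has two walls of thickness $w/L$, where we require only $U\ge-LE$.

The constants $R_R$, $r_c$, $E$ and $H$ do not depend on $L$. We take $H\ge2ME_*+6$, where $E_*\ge1$ bounds all the $E$, and $M$ bounds the number of particles that fit within $r_c$ of a given one. Otherwise $U$ is any finite function on $r>1$. It may be smooth, like the CSW, or made of steps, like the DSW.

The \emph{two-scale potential} has $R_R=11$ and two wells:
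\begin{equation}
\begin{array}{lll}
\text{short:} & \text{bottom }[1.1,\,1.5], & \text{depth }2L/5;\\
\text{long:} & \text{center }5,\ \text{width }e^{-(E-1/2)L},\quad & \text{depth }LE,\quad E>8/15 .
\end{array}
\label{eq:two}
\end{equation}
The \emph{multiscale potentials} are defined in Sec.~\ref{sec:multi}.

We use the density scale $\rho_0=e^{-L}$ and write
\begin{equation}
\beta=1/T=1+s/L .
\end{equation}
A \emph{window} is a fixed compact set in the plane of $\ln(\rho/\rho_0)$ and $s$.

The particles perform overdamped Brownian motion with the Rotne--Prager--Yamakawa mobility $\mu$ for spheres of radius $1/2$, as is usual for colloids.\cite{RPY} Time is scaled so that an isolated particle has $D=1$. The mobility is characterized by
\begin{equation}
\KK\cdot\mu\KK=\sup_{\nabla\cdot\uu=0}\Big[2\sum_i\KK_i\cdot\uu_i-\mathcal E(\uu)\Big],
\qquad \mathcal E(\uu)=\frac1{3\pi}\int|\nabla\uu|^2 .
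\label{eq:mu}
\end{equation}
Here $\KK_i$ is the force on sphere $i$, and $\uu_i$ is the average of the flow $\uu$ over its surface. Equivalently, $\vv\cdot\mu^{-1}\vv$ is the least $\mathcal E(\uu)$ with $\uu_i=\vv_i$. In free space $\mu_{ii}=1$ and $\frac13\tr\mu_{ij}=1/(2r_{ij})$. In a periodic box $\uu$ has zero mean, and $\mu$ tends to its free-space form at bounded separations as the box grows.

\section{Details of the calculation}\label{sec:calc}

We use the grand-canonical ensemble with activity $z\le1$ in a periodic cube of volume $V$. The limit $V\to\infty$ is taken first, and our estimates hold for both upper and lower limits. The symbols $O$ and $o$ then refer to $L\to\infty$, uniformly on windows. Constants $C$ do not depend on $L$ or $V$.

\subsection{Reduction to clusters}

The \emph{weight} of a translation- and permutation-invariant set of $k$-particle configurations is
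\[
\frac{z^k}{k!}\int e^{-\beta\sum_{i<j}U(r_{ij})}\,d\rr_2\cdots d\rr_k ,
\]
integrated over that set with $\rr_1=0$. Two particles are \emph{bonded} if their distance lies in a well. A \emph{clique} is a set of pairwise bonded particles, possibly a single one. The hard core bounds the size of a clique.

For each potential we will write $z$ in terms of a scaled chemical potential $\nu$ and verify the following property.

\medskip\noindent
(M) \emph{There are finitely many disjoint types $j$ of cliques, called species, with sizes $k_j$ and weights}
\begin{equation}
n_j=\rho_0\,[A_j+o(1)]\,e^{k_j\nu+b_js},\qquad A_j>0 .
\label{eq:nj}
\end{equation}
\emph{All other cliques have total weight $o(\rho_0)$. Both estimates are uniform for bounded $\nu$ and $s$.}
\medskip

Fix any $\lambda\ge r_c$ and connect particles closer than $\lambda$. Let $W_m$ be the weight of all connected $m$-particle configurations, and let $W'_m$ be the same weight with the species omitted. We claim that (M) implies
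\begin{equation}
\sum_m e^mW'_m=o(\rho_0),\qquad \sum_m e^mW_m=O(\rho_0).
\label{eq:sum}
\end{equation}

Call a particle defective if it lies within $R_R$ of a particle to which it is not bonded. If $d$ particles are defective, at least $d/2$ pairs lie on the shoulder. The pairs involving defective particles therefore have total energy at least $dHL/2-dMLE_*\ge3Ld$.

The other particles split into cliques. Indeed, two of them bonded to a common neighbor are closer than $R_R$, so they are bonded to each other. Pairs in different cliques contribute at least $-Mm/2$ to the energy.

Regard each of these cliques and each defective particle as a block. Up to a factor $C^m$, the weight is bounded by a product over blocks, with $e^{-2L}$ for each defective particle once $\beta\ge2/3$. Blocks have bounded size and diameter, and their total weight is $O(\rho_0)$. A connected configuration of $l$ blocks contains one of $l^{l-2}$ spanning trees. Integrating along the tree bounds the contribution to Eq.~(\ref{eq:sum}) by $l^{l-2}(C\rho_0)^l/l!$. The sum over $l\ge2$ is $O(\rho_0^2)$. A configuration with $l=1$ is a clique, so (M) gives the claim.

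\subsection{Clusters of the two-scale potential}\label{sec:twocl}

Take $z=e^{-L+\nu}$. Since $2\times1.5<5$, a clique splits into groups, with short bonds inside groups and long bonds between them. The squared length of a short bond is $1.73$ to within $0.52+o(1)$.

Suppose no group has more than four members. Let $\sum_ic_i=0$, and let $S_g$ be the sum of the $c_i$ in group $g$. Then
\begin{equation}
-2\Big|\sum_ic_i\rr_i\Big|^2=\sum_{i\ne j}c_ic_jr_{ij}^2
\le-(25-1.73)\sum_gS_g^2-[1.73-3(0.52)-o(1)]\sum_ic_i^2 .
\end{equation}
The last bracket tends to $0.17$. The points are thus uniformly affinely independent, and there are at most four of them.

Applying this to five-point subsets shows that a clique with five or more points has only short bonds. All its triangles are then acute, because $1.5^2<2(1.1)^2$. Croft proved that at most five points in space have this property.\cite{Croft} Five-point cliques occupy a positive volume: a triangular bipyramid whose base edges and apex separation are $1.48$ has lateral edges of about $1.13$.

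For cliques of at most four points, the bond lengths are internal coordinates with a regular Jacobian. Each long bond contributes a factor of order $we^{LE}=e^{L/2}$, and each short bond $O(e^{2L/5})$. Dimers and trimers therefore have weight $O(e^{-3L/2})$. Tetramers with a short bond have weight $O(e^{-11L/10})$.

The remaining cliques have weights of order $e^{-L}$, $e^{-4L+3L}$ and $e^{-5L+4L}$, and the walls contribute a vanishing fraction. Hence (M) holds for monomers, open tetrahedra and compact pentamers, with
\begin{equation}
(k_j,b_j)=(1,0),\quad(4,6E),\quad(5,4).
\label{eq:species}
\end{equation}

\subsection{Clusters of the multiscale potentials}\label{sec:multi}

Choose finitely many point sets, called shapes, with sizes $k_j\ge13$ and all distances greater than $1$. We take them \emph{generic}, meaning that all their coordinates together are algebraically independent over the rationals. An arbitrarily small perturbation achieves this. An \emph{edge} is a pair of points in one shape. All edges have different lengths.

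The following lemma is a variant of results on unlabeled distances,\cite{BK,GGTZ} and we adapt their method.

\medskip\noindent
\textbf{Lemma.} \emph{Let every distance in a finite set $X\subset\mathbb R^3$ be the length of an edge. If $|X|\le4$, then $X$ is affinely independent. If $|X|\ge5$, then $X$ is congruent to a subset of one shape.}
\medskip

\noindent\emph{Proof.} Label each pair of $X$ by the edge of the same length, and consider at most five points of $X$. They use at most ten edges.

Suppose these edges do not form the complete graph $K_5$. Then every subgraph has a vertex of degree at most three, whose edge vectors are linearly independent. The gradients of the squared edge lengths are therefore linearly independent, so these squared lengths are algebraically independent. The Cayley--Menger determinant of the chosen points is an integer polynomial in them. It is not the zero polynomial, since setting all lengths to $1$ gives a regular simplex. So it does not vanish, and the points are affinely independent.

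Five points in $\mathbb R^3$ are affinely dependent. Their labels must thus be the ten edges of a $K_5$, each used once. The five-point determinant, with its variables permuted by the labeling, then vanishes on a generic configuration in $\mathbb R^3$, and hence on all of them. These configurations fill a nine-dimensional part of the zero set of the determinant, which is irreducible.\cite{DS} The permutation therefore preserves the determinant up to a factor.

In the squared lengths $x_e$, the coefficient of $x_{12}^2$ is minus the determinant of the triangle $345$. So the monomial $x_e^2x_f^2$ occurs exactly when $e$ and $f$ are disjoint. The labeling therefore preserves disjointness and adjacency.

If $|X|\ge5$, any two pairs lie in a five-point subset. The labeling is then injective and preserves both relations on all of $X$. The pairs at one point map to at least four pairwise adjacent edges, which must share a vertex. Sending the point to that vertex gives the congruence. $\square$
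\medskip

Now prescribe any $A_j>0$ and $b_j\ge0$. Center a well at each of the $m_j=k_j(k_j-1)/2$ distances of shape $j$, with depth $LE_j$ and width $w_j\to0$, and take $R_R$ large enough to contain them as required. By compactness, for large $L$ each clique is close to a set $X$ of the Lemma with the same labels.

The distances of an affinely spanning set of $i$ points determine its $3i-6$ internal coordinates smoothly. Cliques near an $i$-point subset of shape $j$ thus occupy a volume $[\mathrm{const}+o(1)]\,w_j^{3i-6}$. Let $a_j>0$ be the constant for the full shape, including the factor $1/k_j!$. For a small $\gamma>0$, set
\begin{equation}
z=e^{-(1+\gamma)L+\nu-2s},\qquad m_jE_j=b_j+2k_j,\qquad
a_jw_j^{3k_j-6}=A_je^{-L[1+b_j+(1-\gamma)k_j]} .
\end{equation}
Substitution gives Eq.~(\ref{eq:nj}) for the full shapes.

Any other clique of $i\ge2$ points has weight at most $Cz^i$ times one factor
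\[
Y_j=w_j^{(3k_j-6)/m_j}e^{LE_j}
\]
for each bond from shape $j$. For $i\le4$ this holds because $3k_j-6\le m_j$. For $i\ge5$ it holds because $(3i-6)/[i(i-1)]$ decreases with $i$.

At $\gamma=0$ we have $Y_j\propto e^{2L/k_j}$. The bound is then $C\rho_0e^{-L(i-1)(1-i/k)}$ for some $k>i$. There are finitely many cases, so it remains $o(\rho_0)$ for small $\gamma>0$. Monomers then have weight $z=o(\rho_0)$ too. Thus (M) holds for \emph{any} generic shapes and any such $A_j$ and $b_j$.

\section{Results and discussion}\label{sec:res}

Define
\begin{equation}
p(\nu,s)=\sum_jA_je^{k_j\nu+b_js},\qquad y_j=\frac{k_jA_je^{k_j\nu+b_js}}{p_\nu},
\end{equation}
where the subscripts $\nu$ and $s$ denote derivatives. A bar and $\Cov$ denote the mean and covariance with the weights $y_j$.

\subsection{Density anomaly}

A normal fluid has $(\partial P/\partial T)_\rho>0$. A state is anomalous if this derivative, and with it the expansion coefficient, is negative.

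Splitting configurations into connected components $\Gamma$ turns the partition function $\Xi$ into that of a gas of components. They carry the weight measure $dW$ and interact only by exclusion. We use Ueltschi's theorem.\cite{Ue} Suppose that $a\ge0$, that $\int e^a\,d|W|<\infty$, and that for every $\Gamma$
\[
\int_{\Gamma'\ \text{excluded by}\ \Gamma}e^{a(\Gamma')}\,d|W|(\Gamma')\le a(\Gamma).
\]
Then the cluster expansions of $\ln\Xi$ and of the correlation functions converge absolutely, and $|\ln\Xi-\int dW|\le\int(e^a-1)\,d|W|$.

By Eq.~(\ref{eq:sum}), the condition holds with $a(\Gamma)=C\rho_0|\Gamma|$. It also holds for complex $\nu$ and $s$, since $|W|$ depends only on their real parts. The pressure is therefore analytic, and the limiting correlation functions are invariant under translations and rotations, term by term. For large $L$, the whole window lies in one homogeneous fluid phase.

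Moreover, $\beta P=\sum_mW_m+O(\rho_0^2)$. By Vitali's theorem,
\begin{equation}
\beta P/\rho_0\to p,\qquad\rho/\rho_0\to p_\nu ,
\label{eq:eos}
\end{equation}
together with all derivatives. Since $p_{\nu\nu}=\bar k\,p_\nu>0$, we can eliminate $\nu$ in favor of $\rho$. For any numbers $B_j$,
\begin{equation}
\Big(\frac{\partial\bar B}{\partial\ln\rho}\Big)_s=\frac{\Cov(k,B)}{\bar k}.
\label{eq:cov}
\end{equation}
Let $\epsilon_j=-b_j/k_j$. Using $ds/dT=-L/T^2$, we obtain
\begin{equation}
-\frac1{L\rho}\Big(\frac{\partial P}{\partial T}\Big)_\rho\to
\frac1{p_\nu}\Big(\frac{\partial p}{\partial s}\Big)_\rho
=\frac{p_s}{p_\nu}-\frac{p_{\nu s}}{p_{\nu\nu}}
=\frac{\Cov(k,\epsilon)}{\bar k}.
\label{eq:dens}
\end{equation}
The density is thus anomalous where compression favors clusters of higher energy per particle.

The expected density of components of any kind is at most their weight, since deleting a component leaves an allowed configuration. By Eqs.~(\ref{eq:sum}) and (\ref{eq:eos}), these upper bounds account for the total density up to $o(\rho_0)$, so they are asymptotically attained. Consequently, for any fixed $\lambda$, a particle belongs with probability $y_j+o(1)$ to a cluster of species $j$ that has no other particle within $\lambda$.

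\subsection{Diffusion anomaly}

In a normal fluid the long-time self-diffusion coefficient $D$ falls on compression. For a reversible diffusion of $N$ particles, the mean-square displacement along a unit vector $\ee$ gives\cite{DFGW}
\begin{equation}
D_N=\inf_f\langle\nabla\Phi\cdot\mu\nabla\Phi\rangle,\qquad\Phi=\ee\cdot\rr_1+f ,
\label{eq:var}
\end{equation}
where $f$ runs over smooth periodic functions of all positions. For a step potential, the same Dirichlet form defines the dynamics. Averaging over particles, $D=\langle ND_N\rangle/\langle N\rangle$. We will show that
\begin{equation}
D\to\bar D=\sum_jy_jD_j ,
\label{eq:D}
\end{equation}
where $D_j$ is the diffusion coefficient of an isolated cluster.

\emph{Isolated clusters.} Let $\langle\cdot\rangle_j$ be the Boltzmann average over species $j$. We need two properties of $D_j$.

(a) For each $\eta>0$ there is a smooth translation-invariant $f_j$, independent of $L$, such that $\Phi_j=\ee\cdot\rr_1+f_j$ satisfies $\langle\nabla\Phi_j\cdot\mu\nabla\Phi_j\rangle_j\le D_j+\eta+o(1)$.

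(b) There is a translation-invariant velocity field $\vv$, with $\langle|\vv|^2\rangle_j\le C$, such that $\langle\vv\cdot\nabla f\rangle_j=0$ for all smooth translation-invariant $f$, and $\langle2\ee\cdot\vv_1-\vv\cdot\mu^{-1}\vv\rangle_j=D_j+o(1)$.

For a monomer, $D_j=1$, $f_j=0$ and $\vv=\ee$.

For the pentamer, the Boltzmann measure tends in total variation to the uniform measure on the set $\Omega$ where all distances lie in $[1.1,1.5]$. Define $D_j$ by Eq.~(\ref{eq:var}) with this measure and translation-invariant $f$. This gives (a). Project $\nabla(\ee\cdot\rr_1)$ orthogonally to all such $\nabla f$, in the inner product defined by $\mu$, and call the result $\KK$. Then $\vv=\mu\KK$ on $\Omega$, extended by zero, satisfies (b).

The other species become rigid as $L\to\infty$. Near each labeled copy of the shape, use as coordinates a body-fixed point $\mathbf Z$, an orientation $O$ and internal displacements $\zeta$. The Boltzmann measure is uniform in $\mathbf Z$ and $O$. Restricting $\mu^{-1}$ to rigid motions and inverting gives the mobility blocks $\mu^{tt}$, $\mu^{rt}$ and $\mu^{rr}$.

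A shift of $\mathbf Z$ by $\mathbf c$ changes the axial vector of $\mu^{rt}$ by $\pm\frac12(\tr\mu^{rr}-\mu^{rr})\mathbf c$. This map is invertible, so there is a unique point, the center of diffusion,\cite{HG} at which $\mu^{rt}$ is symmetric. We choose that point and put $D_j=\frac13\tr\mu^{tt}$. This is a continuous function of any noncollinear shape.

Let $\vv$ be the rigid motion with velocity $\mu^{tt}(O)\ee$ and angular velocity $\mu^{rt}(O)\ee$. Its divergence on the rotation group is $\pm\sum\varepsilon_{abc}\mu^{rt}_{ab}e_c=0$, so $\langle\vv\cdot\nabla f\rangle_j=0$. Taking $f=\ee\cdot(\rr_1-\mathbf Z)$ gives $\langle\ee\cdot\vv_1\rangle_j=D_j$. Also $\vv\cdot\mu^{-1}\vv=\ee\cdot\mu^{tt}\ee+o(1)$, which proves (b).

At $\zeta=0$, the forces $\mu^{-1}\vv$ have resultant $\ee$ and no torque about $\mathbf Z$. They therefore equal the gradient of a function $\Phi_j=\ee\cdot\mathbf Z+\mathbf a(O)\cdot\zeta$. This proves (a).

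Properties (a) and (b), combined with $\KK\cdot\mu\KK\ge2\KK\cdot\vv-\vv\cdot\mu^{-1}\vv$, give two classical bounds:\cite{Fix,KK}
\begin{equation}
\frac1{\mathcal R_j}\le D_j\le\frac1{k_j}+\frac1{k_j^2}\sum_{i\ne l}\Big\langle\frac1{2r_{il}}\Big\rangle_j+o(1).
\label{eq:bounds}
\end{equation}
The upper bound uses the center of mass as trial function. The lower bound uses a uniform translation as $\vv$. Here $\mathcal R_j$ is any bound on $\mathcal E$ for a solid body that encloses the spheres and moves at unit speed. For a ball of radius $R$ it is $2R$.

\emph{Upper bound in the fluid.} Symmetrize $f_j$ in the untagged particles, and cut it off outside a small fixed neighborhood of species $j$. Let $f$ be the sum of the $f_j$ over all species and all $k_j$-particle subsets containing particle 1.

Because of the hard core, $\nabla\Phi$ is bounded and involves boundedly many particles. For a suitable fixed $\lambda$, only the term $f_j$ survives when particle 1 is in an isolated cluster of species $j$. All other situations have probability $o(1)$. Hence $D\le\bar D+\eta+o(1)$.

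\emph{Lower bound in the fluid.} Compactly supported incompressible flows are dense in the norm defined by $\mathcal E$, and the clusters range over a compact set of configurations. We can therefore fix $R>R_R+r_c$ with the following property. Any velocities $\vv$ of a cluster are produced by a flow that is supported within $R-1$ of $\mathbf X=\rr_1$ and has $\mathcal E\le(1+\eta)\,\vv\cdot\mu^{-1}\vv$.

Let $\omega$ be the particles outside the cluster, split into components with $\lambda=2R+3$. Let $\chi(\mathbf X)$ be a $1$-Lipschitz cutoff that equals $1$ within distance $R$ of $\omega$ and $0$ beyond $R+1$. Pick a particle $\mathbf X_\Gamma$ in each component $\Gamma$. Set $\boldsymbol\psi=\mathbf X-\chi\,(\mathbf X-\mathbf X_\Gamma)$ near $\Gamma$, and $\boldsymbol\psi=\mathbf X$ elsewhere. We divert the field of (b) around $\omega$ by defining
\begin{equation}
\tilde\vv_1=\tfrac12\nabla_{\mathbf X}\times(\vv_1\times\boldsymbol\psi),\qquad
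\tilde\vv_i-\tilde\vv_1=(1-\chi)(\vv_i-\vv_1).
\end{equation}
The curl is taken at fixed relative positions $\rr_i-\rr_1$, and the particles of $\omega$ do not move. We set $\tilde\vv=0$ if some component has more than $V^{1/4}$ particles. By Eq.~(\ref{eq:sum}), this has vanishing probability as $V\to\infty$.

The field $\tilde\vv$ vanishes when $\mathbf X$ is within $R$ of $\omega$. On its support, the cluster is therefore uniquely determined and does not interact with $\omega$. Its first part is divergence-free in $\mathbf X$. At fixed $\mathbf X$, its second part is a multiple of the relative motion in (b). Thus $\langle\tilde\vv\cdot\nabla f\rangle=0$ for every periodic $f$.

The localized flow that produces $\tilde\vv$ vanishes on all spheres of $\omega$. Inserting it into Eq.~(\ref{eq:mu}) gives
\[
\nabla\Phi\cdot\mu\nabla\Phi\ge2\tilde\vv\cdot\nabla\Phi-(1+\eta)\,\tilde\vv\cdot\mu_j^{-1}\tilde\vv ,
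\]
where $\mu_j$ is the mobility of the isolated cluster. Averaging eliminates $f$ and leaves
\begin{equation}
D\ge\sum_j\frac{k_jn_j}{\rho}\,\mathbb E_\omega\int\frac{d\mathbf X}{V}
\big\langle2\ee\cdot\tilde\vv_1-(1+\eta)\,\tilde\vv\cdot\mu_j^{-1}\tilde\vv\big\rangle_j ,
\end{equation}
where $\omega$ has the grand-canonical distribution.

Near a component of $m$ particles, $\tilde\vv$ differs from $\vv$ in a volume at most $Cm$, and there $|\tilde\vv|\le Cm|\vv|$. Replacing $\tilde\vv$ by $\vv$ thus costs at most $C\sum_mm^3W_m=O(\rho_0)$. By (b), $D\ge\bar D-C\eta-o(1)$, with this last $C$ independent of $\eta$. Letting $\eta\to0$ proves Eq.~(\ref{eq:D}).

\subsection{Structural anomaly}

We use the two order parameters of Ref.~\onlinecite{Ol08}, both of which grow on compression in a normal fluid. The translational one is
\begin{equation}
t=\int_0^{\xi_c}|g-1|\,d\xi,\qquad\xi=r\rho^{1/3},
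\end{equation}
where $g$ is the radial distribution function and $\xi_c$ is any fixed cutoff. The orientational one, $Q_6$, is the particle average of
\begin{equation}
Q_6^i=\frac1{12}\Big[\sum_{l,l'}P_6(\hat\rr_{il}\cdot\hat\rr_{il'})\Big]^{1/2}\in[0,1].
\end{equation}
Here $P_6$ is the Legendre polynomial, and $l,l'$ run over the twelve nearest neighbors of $i$.

Pairs in different components have pair density at most $(\sum_mmW_m)^2=O(\rho^2)$, so they contribute $O(1)$ to $t$. Replacing $|g-1|$ by $g$ also costs $O(1)$. Pairs in one component contribute $\rho^{-2/3}$ times the particle average of $\sum_l1/(4\pi r_{il}^2)$. By Eq.~(\ref{eq:sum}),
\begin{equation}
\rho^{2/3}t\to\bar\tau,\qquad
\tau_j=\lim_{L\to\infty}\Big\langle\sum_{l\ne1}\frac1{4\pi r_{1l}^2}\Big\rangle_j .
\end{equation}
Equation (\ref{eq:cov}) gives the logarithmic slope of the limit:
\begin{equation}
\frac{\partial\ln(\rho^{-2/3}\bar\tau)}{\partial\ln\rho}=\frac{\overline{k\tau}}{\bar k\,\bar\tau}-\frac53 .
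\label{eq:t}
\end{equation}

For the multiscale potentials, a particle in an isolated cluster has its twelve nearest neighbors in that cluster, and there are no ties. Hence
\begin{equation}
Q_6\to\bar q ,
\label{eq:Q}
\end{equation}
where $q_j$ is the value of $Q_6$ for shape $j$.

We have proved uniform convergence of $D$, $\rho^{2/3}t$ and $Q_6$, but not of their derivatives. As in a simulation, we therefore compare neighboring states. We call $D$ anomalous \emph{at resolution $\delta$} if it increases under the isothermal compression $\rho\to\rho e^\delta$. We call $t$ or $Q_6$ anomalous if it decreases. For small $\delta$, and then large $L$, each increment has the sign of the limiting slope wherever that slope is bounded away from zero.

\subsection{The hierarchy of anomalies}

For the two-scale potential we label the species by their sizes and define
\begin{equation}
\Theta=\frac{4+3y_4/y_5}{4+y_4/y_1}.
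\end{equation}
Along an isotherm, $y_4/y_5\propto e^{-\nu}$ and $y_4/y_1\propto e^{3\nu}$. Thus $\Theta$ decreases strictly from $\infty$ to $0$ as the density grows.

\medskip\noindent
\textbf{Theorem 1.} \emph{Consider the two-scale potential, and let $\theta_\rho=1-8/(15E)$. There is a constant $\theta_D\in(1/27,\,0.57)$, independent of $E$, with the following property. Fix a window and a margin $\kappa>0$. For all small $\delta$, and then all large $L$:}

\emph{(i) the density is anomalous where $\Theta\le\theta_\rho-\kappa$ and normal where $\Theta\ge\theta_\rho+\kappa$;}

\emph{(ii) $D$ is anomalous where $\Theta\le\theta_D-\kappa$ and normal where $\Theta\ge\theta_D+\kappa$;}

\emph{(iii) $t$ is anomalous where $\Theta\le1$ and normal where $\bar k\le2$.}

\emph{For $E=11/20$, we have $\theta_\rho=1/33<\theta_D<1$, which is the hierarchy of water. For $E=4/3$, we have $\theta_D<\theta_\rho=3/5<1$, and the two inner regions are exchanged.}
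\medskip

\noindent\emph{Proof.} If $B_1>B_4$, expanding the covariance over pairs of species gives
\begin{align}
\Cov(k,B)&=3y_1y_4(B_4-B_1)+4y_1y_5(B_5-B_1)+y_4y_5(B_5-B_4)\nonumber\\
&=(B_1-B_4)\,y_5\,(y_4+4y_1)\Big[\frac{B_5-B_4}{B_1-B_4}-\Theta\Big].
\label{eq:theta}
\end{align}
By Eq.~(\ref{eq:species}), $(\epsilon_1,\epsilon_4,\epsilon_5)=(0,-3E/2,-4/5)$. Equation (\ref{eq:dens}) then gives (i).

The upper bound in Eq.~(\ref{eq:bounds}) gives $D_4\le(1+3/10)/4=0.325$ and $D_5\le(1+4/2.2)/5<0.57$. By Jung's theorem, a set of diameter $1.5$ lies in a ball of radius $1.5\sqrt{3/8}<0.92$. The spheres of a pentamer thus fit in a ball of radius $1.42$, so $D_5\ge1/2.84>0.35$. It follows that
\[
\frac1{27}<\theta_D\equiv\frac{D_5-D_4}{1-D_4}\le D_5<0.57 .
\]
Equations (\ref{eq:cov}), (\ref{eq:D}) and (\ref{eq:theta}) give (ii).

Since $\tau_1=0$, we have $4<\overline{k\tau}/\bar\tau<5$. The condition $\Theta\le1$ is equivalent to $y_5\ge3y_1$, that is, to $\bar k\ge4$. There the slope (\ref{eq:t}) is below $5/4-5/3<0$. For $\bar k\le2$ it exceeds $1/3$. This gives (iii). $\square$
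\medskip

The anomalies here come from bond shortening. Compression replaces open tetrahedra by compact pentamers, which are less strongly bound per particle and have less drag.

\subsection{Other hierarchies}

Theorem 1 locates the low-density boundaries and does not treat $Q_6$. The multiscale potentials give complete domes. As in Ref.~\onlinecite{Ol08}, we now call a state structurally anomalous when \emph{both} $t$ and $Q_6$ are anomalous.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $F_\rho$, $F_D$ and $F_S$ be any continuous functions of $(x,s)\in[0,1]^2$, and let $\kappa>0$. There are an integer $n$ and a family of multiscale potentials, smooth or piecewise constant as desired, with the following property. For all small $\delta$, and then all large $L$, the states}
\[
\rho=\rho_0e^{nx},\qquad1/T=1+s/L
\]
\emph{lie in one homogeneous fluid phase. Each of the density, diffusion and structural anomalies is present where the corresponding $F\ge\kappa$, and absent where $F\le-\kappa$.}
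\medskip

For example, take $F=c-(x-\frac12)^2-(1-s)^2$ with three different values of $c$ in $(0,\frac14)$, and take $\kappa$ small. The regions are then strictly nested domes. Permuting the values of $c$ gives the hierarchy of water, that of silica, and the other four. Crossing or disjoint regions are equally possible.

\medskip
\noindent\emph{Proof.} We first show that $q_j$ and $D_j$ can be varied independently. Let $n$ be large and $2n\le k\le3n$.

Place $k$ points on a line, with spacings in $(1,2)$ and all distances distinct. This chain has $q=1$. Moving an end point slightly off the line makes $q<1$, and $q$ varies continuously. So $q$ takes every value in an interval $(q_-,1)$, which we can choose common to all these $k$.

The spheres still fit in a spheroid with semiaxes $2k,1,1$, whose drag is $O(k/\ln k)$ in every direction.\cite{KK} By Eq.~(\ref{eq:bounds}), the bent chain has $D>1/n$. Dilating it leaves $q$ unchanged and sends the upper bound on $D$ to $1/k\le1/(2n)$. Every size $k$ therefore realizes every pair $(q,D)$ in
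\[
(q_-,1)\times\big(1/(2n),\,1/n\big).
\]
Let $(q_*,D_*)$ be the center of this rectangle.

We may assume that the $F$ are polynomials. Choose smooth functions $G^\rho$, $G^D$, $G^S$ with
\[
\partial_s\partial_xG^\rho=F_\rho,\qquad\partial_xG^D=F_D,\qquad\partial_xG^S=F_S .
\]
Change variables to $(\alpha,\sigma)$ by
\[
e^x=\Lambda^2(1+\Lambda),\qquad\alpha=\frac{\Lambda}{1+\Lambda},\qquad\sigma=\frac{e^s}{1+e^s}.
\]
This map does not depend on $n$ and takes the square to a compact subset of $(0,1)^2$. Extend each $G(\alpha,\sigma)$ smoothly to $[0,1]^2$, and put $G_{ki}=G\big((k-2n)/n,\,i/k\big)$.

We use one species for each $2n\le k\le3n$ and $0\le i\le k$. It has size $k$, exponent $b_{ki}=i$, and
\begin{equation}
A_{ki}=\frac1k\binom n{k-2n}\binom ki\big(1-\eta kG^\rho_{ki}\big),\qquad
D_{ki}=D_*+\eta G^D_{ki},\qquad q_{ki}=q_*-\eta G^S_{ki}.
\end{equation}
These values are attainable for small $\eta>0$.

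At $\eta=0$, $p$ is a function of $\Lambda=e^\nu(1+e^s)$ alone, and $p_\nu=\Lambda^{2n}(1+\Lambda)^n=e^{nx}$. Thus $p=p^{(0)}(x)$ does not depend on $s$ at fixed density. Under the weights $y_{ki}$, the variable $k-2n$ is binomial with parameters $(n,\alpha)$. Given $k$, the variable $i$ is binomial with parameters $(k,\sigma)$. Write $[G]$ for the resulting mean of $G_{ki}$.

At fixed $k$, the mean over $i$ is a Bernstein polynomial in $\sigma$. This polynomial and its $\sigma$ derivative equal $G$ and $\partial_\sigma G$ at $((k-2n)/n,\sigma)$, up to $O(1/n)$. Differentiating a mean in $\alpha$ takes its covariance with $k$ and divides by $\alpha(1-\alpha)$. Since $k$ has standard deviation $O(n^{1/2})$, these errors contribute $O(n^{-1/2})$. The main terms are derivatives of Bernstein polynomials in $\alpha$, which converge uniformly. Hence, as $n\to\infty$,
\begin{equation}
\partial_s\partial_x[G^\rho]\to F_\rho,\qquad\partial_x[G^D]\to F_D,\qquad\partial_x[G^S]\to F_S .
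\end{equation}
Fix $n$ so that all three errors are below $\kappa/2$.

At fixed $\nu$, the perturbation of $p$ is $\eta p^{(1)}$, with $p^{(1)}=-e^{nx}[G^\rho]$. Holding $\rho$ fixed shifts $\nu$ by $-\eta p^{(1)}_\nu/p^{(0)}_{\nu\nu}+O(\eta^2)$. The first-order change of $p$ is then $\eta\,(p^{(1)}-n^{-1}\partial_xp^{(1)})$. Therefore
\begin{align}
(\partial p/\partial s)_\rho&=\eta\,n^{-1}e^{nx}\,\partial_s\partial_x[G^\rho]+O(\eta^2),\nonumber\\
\partial_x\bar D&=\eta\,\partial_x[G^D]+O(\eta^2),\\
-\partial_x\bar q&=\eta\,\partial_x[G^S]+O(\eta^2).\nonumber
\end{align}
For small $\eta$, each left side has the sign of the corresponding $F$ wherever $|F|\ge\kappa$. These strict signs survive a small perturbation that makes the shapes generic.

Section \ref{sec:multi} now supplies the potentials. Equations (\ref{eq:dens}), (\ref{eq:D}) and (\ref{eq:Q}) transfer the signs to the fluid. Finally, the slope (\ref{eq:t}) is at most $3/2-5/3<0$. So $t$ is anomalous in the whole window, and $Q_6$ sets the boundary of the structural region. $\square$

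\subsection{Excess entropy and anomalies}

Let $s^{\rm ex}$ be the excess entropy per particle. A Maxwell relation gives
\begin{equation}
\Sigma_{\rm ex}\equiv\Big(\frac{\partial s^{\rm ex}}{\partial\ln\rho}\Big)_T=1-\frac1\rho\Big(\frac{\partial P}{\partial T}\Big)_\rho .
\end{equation}
Errington, Truskett and Mittal associated the structural, diffusion and density anomalies with $\Sigma_{\rm ex}>0$, $0.42$ and $1$, respectively.\cite{Er06} The last criterion is exact. The first two, read as statements about $t$ and $D$, are empirical.

By Eq.~(\ref{eq:dens}), $\Sigma_{\rm ex}/L\to\Cov(k,\epsilon)/\bar k$. Consider the two-scale potential. For $E=11/20$ and $\theta_\rho<\Theta<\theta_D$, both $D$ and $t$ are anomalous while $\Sigma_{\rm ex}\to-\infty$. For $E=4/3$ and $\theta_D<\Theta<\theta_\rho$, diffusion is normal while $\Sigma_{\rm ex}\to+\infty$. For this dynamics, no universal threshold on $\Sigma_{\rm ex}$ is either necessary or sufficient for the diffusion anomaly.

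In fact, no purely static criterion can cover all dynamics. If hydrodynamic interactions are switched off, so that $\mu=1$, the proof of Eq.~(\ref{eq:D}) applies without the solvent flow and gives $D_j=1/k_j$. Since $\Cov(k,1/k)<0$, the diffusion anomaly disappears, although every equilibrium property is unchanged.

Reference \onlinecite{Ol08}, following Ref.~\onlinecite{Ne06}, also invokes the rule that a density anomaly requires $T$ to exceed the jumps of the potential. The step version of Eq.~(\ref{eq:two}) has the anomaly at $T\approx1$ with jumps of order $L$. The rule therefore does not hold for all two-scale potentials.

\section{Summary and conclusions}\label{sec:conc}

We proved that spherical shouldered potentials in three dimensions can display the hierarchy of anomalies of water in a stable homogeneous fluid. Two wells suffice for density, diffusion and translational order, and the single comparison of $\theta_\rho$ with $\theta_D$ decides the order. With more wells, and with structure measured by both $t$ and $Q_6$, the three regions can be placed at will. Isotropy and pair additivity thus impose no hierarchy, and continuity of the potential is not needed for any of the anomalies.

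The results have limits. The potentials are designed, with a high shoulder and very narrow wells. The anomalies are established at low density, in a temperature range of width $O(1/L)$, and we have not estimated how large $L$ must be. Those of $D$, $t$ and $Q_6$ are proved for arbitrarily small but finite compressions. The static results hold for any dynamics, whereas the diffusion results concern Brownian particles. A proof for Newtonian dynamics, or for the dense CSW liquid of Ref.~\onlinecite{Ol08}, remains open.

\end{document}
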